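\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathsf{X}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Approach to Equilibrium of an Isolated Hard Sphere Gas in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ Newtonian hard spheres in the Boltzmann--Grad scaling, in a fixed container with specular reflection. We construct $C^1$ containers, arbitrarily close to any smooth one, in which the gas approaches equilibrium in a time independent of $N$ and remains there for most of all later times. Outside a set of Gibbs measure $e^{-hN}$, the average over $[0,t]$ of the distance from the empirical measure to the absolute Maxwellians is at most $\delta$ for every $t\geq T(h,\delta)$. The exponent $h$ does not depend on $\delta$, so the result applies to initial states at a macroscopic distance from equilibrium, with arbitrary correlations. It covers data near a Maxwellian for every mean free path, and large data when the mean free path is long. Molecular chaos is not assumed. The proof rests on a Poisson law for the shadow cast by an arbitrary gas of bounded entropy, and on a detailed balance identity for isolated collisions.
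\end{abstract}

\section{Introduction}

Kinetic theory was created to explain why a gas in a closed vessel tends to a Maxwellian. Grad [Gr] posed this as a problem for the Boltzmann equation in a general domain with physical boundary conditions. Guo [G] solved it near a Maxwellian for four types of boundary conditions. His specular case requires an analytic convex domain, and Kim and Lee [KL] removed the analyticity. Large solutions were treated by Desvillettes and Villani [DV] under a priori regularity bounds.

Behind these results lies the same question for the gas itself, which is a reversible Hamiltonian system. \emph{Does an isolated system of $N$ colliding particles reach a Maxwellian in a time independent of $N$, and then stay close to it?} Two theories address parts of this question.

The first is the Boltzmann--Grad limit. Lanford [La] derived the Boltzmann equation for a short time. Deng, Hani and Ma [DHM1], [DHM2] reached any time up to which the kinetic solution is regular, in the whole space and on the torus; see [DJW], [O] for potentials. Together with a decay theorem, this proves relaxation for nearly independent initial data, on time intervals that grow very slowly with $N$. It gives no information on later times, or on strongly correlated data. Dynamical large deviation bounds are known for short times [BGSS].

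The second is ergodic theory. The work of Sinai [Si] and Sim\'anyi [Sim] describes infinite time averages for hard spheres on a torus. There $N$ is fixed, and the relaxation time is not controlled as $N\to\infty$. Long-time results that are uniform in $N$ exist for particles without interaction [DP], whose speeds never relax, and for dynamics with noise in the bulk [OVY].

In this article we answer the question affirmatively, in the sense of time averages, for a dense set of $C^1$ containers. The dynamics is deterministic, the container does not depend on $N$, and there is no upper limit on the time. We know of no earlier result of this kind for an isolated interacting gas.

\subsection{Domain and Dynamics}

A \emph{container} is a bounded connected set $\Omega=\{\xi<0\}\subset\R^3$, where $\xi$ is $C^1$, has a positive lower bound near infinity, and satisfies $\nabla\xi\neq0$ on $\{\xi=0\}$. Its outward normal is $n=\nabla\xi/|\nabla\xi|$. Two containers are close if their defining functions are close in $C^1$. We call $\Omega$ \emph{asymmetric} if no nonzero field $\varpi\times x+b$ is tangent to $\partial\Omega$. This condition is open, and it holds after adding an arbitrarily small smooth bump.

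The state of the gas is $X=(z_1,\dots,z_N)$, with $z_i=(x_i,v_i)\in\Omega\times\R^3$ and $|x_i-x_j|\geq\eps$. We fix $\kappa>0$ and impose the scaling
\[
N\eps^2=\kappa ,
\]
so that the mean free path is of order $1/\kappa$. Particles move in straight lines. Two particles at $x$ and $x+\eps\omega$, with $|\omega|=1$ and $(v-v_*)\cdot\omega>0$, change their velocities to
\[
v'=v-\{(v-v_*)\cdot\omega\}\omega,\qquad v_*'=v_*+\{(v-v_*)\cdot\omega\}\omega .
\]

\subsection{Boundary Conditions and Equilibrium}

When a center reaches $y\in\partial\Omega$, its speed is preserved and its direction $u$ changes to $u'$. We use two rules.

(1) \emph{Specular reflection:} $u'=u-2(n\cdot u)n$.

(2) \emph{Weakly random reflection:} $u'$ is drawn from a kernel $R_N(y,u;du')$, independently at each reflection. We assume, for some $\eta_N\to0$:
\begin{itemize}
\item[(R1)] the measure $|n\cdot u|\,du\,R_N(y,u;du')$ is invariant under $(u,u')\mapsto(-u',-u)$;
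\item[(R2)] if $n\cdot u\geq\eta_N$, then $u'$ is within $\eta_N$ of the specular direction;
\item[(R3)] if $n\cdot u\geq\eta_N$, then $R_N(y,u;\cdot)$ has a density bounded by $\log N$.
\end{itemize}
The second rule serves as an intermediate step.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $m=|\Omega|^{-1}\mu\,dx\,dv$. The Gibbs measure $G_N$ is $m^{\otimes N}$ conditioned on the absence of overlaps. The condition has probability at least $(1-CN\eps^3)^N$, so
\begin{equation}
G_N\leq e^{o(N)}m^{\otimes N}. \label{product}
\end{equation}
We write $\GG_N$ for the law of the trajectory started from $G_N$.

We call a trajectory \emph{regular} if, on bounded time intervals, it has finitely many collisions and reflections, all transversal and at distinct times. Under either rule almost every trajectory is regular, by the usual argument (see [A]). Indeed, the flux measure on the boundary of the phase space is finite and is preserved from one event to the next. Tangencies and simultaneous events have zero flux, and Poincar\'e recurrence excludes an accumulation of events. Only a $C^1$ boundary is needed. The law $\GG_N$ is stationary, Markov, and invariant under time reversal with $v\mapsto-v$. A regular specular trajectory varies continuously under small changes of the initial state, of the container, and of the reflected directions.

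\subsection{Main Results}

Let $\pi_t=N^{-1}\sum_i\delta_{z_i(t)}$. Let $D(\pi)\leq1$ be the bounded Lipschitz distance, truncated at $1$, from $\pi$ to the family of absolute Maxwellians
\[
|\Omega|^{-1}\one_\Omega(x)\,(2\pi\Theta)^{-3/2}e^{-|v|^2/2\Theta},\qquad\Theta>0 .
\]
We define
\[
Y_t=\frac1t\int_0^tD(\pi_s)\,ds .
\]

\begin{theorem}\label{main}
Let $\Omega_0$ be a smooth container. There is $h_*=h_*(\Omega_0,\kappa)>0$, with $h_*\to\infty$ as $\kappa\to0$, such that for each $\kappa$ there are containers $\Omega$ arbitrarily close to $\Omega_0$ with the following property. For all $h<h_*$ and $\delta>0$ there exist $T$ and $N_0$ such that the specular dynamics in $\Omega$ satisfies
\begin{equation}
G_N\Big\{\sup_{t\geq T}Y_t>\delta\Big\}\leq e^{-hN}\qquad\text{for all }N\geq N_0 . \label{mainbound}
\end{equation}
\end{theorem}

The point of (\ref{mainbound}) is that $h$ does not depend on $\delta$. At a single time, a deviation of size $\delta$ costs only $O(\delta^2)N$ in the exponent. The next theorem is the consequence for a gas started out of equilibrium.

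\begin{theorem}\label{data}
Let $\Omega$ be as in Theorem \ref{main}. Assume that the initial law is either

(1) any law bounded by $e^{hN}G_N$, with $h<h_*$; or

(2) $F_0^{\otimes N}$ conditioned on the absence of overlaps, where $F_0\leq Ce^{-\beta|v|^2}$ is a probability density, $\beta>0$, and $\int F_0\log(F_0/m)<h_*$.

Then for each $\delta>0$ there are $T,c>0$ such that, for large $N$ and every $t_0\in\R$,
\[
\mathrm{Prob}\Big\{\frac1t\int_{t_0}^{t_0+t}D(\pi_s)\,ds\leq\delta\ \text{ for all }t\geq T\Big\}\geq1-e^{-cN}.
\]
\end{theorem}

Case (2) contains small weighted $L^\infty$ perturbations of a Maxwellian, as considered in [G], for every $\kappa$. It contains data of any given entropy if $\kappa$ is small. In case (1) the time average cannot be dropped. That class of laws is invariant under the flow, so it contains a law that is out of equilibrium at any prescribed time.

\begin{theorem}\label{random}
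Let $\Omega$ be an asymmetric container in a fixed small neighborhood of $\Omega_0$. Let $\Omega_N\to\Omega$ be containers with reflection laws $R_N$ satisfying (R1)--(R3). For all $h<h_*$ and $\delta>0$ there exist an integer $T$ and $N_0$ such that $\GG_N\{Y_T>\delta\}\leq e^{-hN}$ for $N\geq N_0$.
\end{theorem}

These results have definite limits. The container in Theorem \ref{main} is constructed and is only $C^1$; a fixed smooth container is not covered. The time $T$ comes from compactness and is not explicit. The temperature $\Theta$ is not identified, because our estimates allow a vanishing fraction of the particles to hold part of the energy. We do not derive the Boltzmann equation for the relaxation stage. The restriction $h<h_*$ is used only in Lemma \ref{fast}, to make sure that a positive fraction of the gas reaches the wall freely.

\subsection{Transparency}

Section 3 concerns an arbitrary law of the gas that is bounded by $e^{CN}\GG_N$. Such a gas may violate molecular chaos completely. We prove that an independent test particle nevertheless crosses it with the classical probability $\exp(-\int\nu\,dt)$, over any number of mean free paths. The difficulty is that the configurations at different times determine each other. We show that the shadow cast by the gas can be computed from a sample of $N/\log^2N$ particles. That sample carries only $o(N)$ information, so the gas cannot adapt to its own shadow.

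\subsection{Detailed Balance}

Section 4 proves Theorem \ref{random} by contradiction. The scheme follows the $L^2$ theory of [G, Section 3]: we extract a limit without dissipation, show that it is a local Maxwellian solving the free transport equation, and use the boundary condition. As in the entropy method of [GPV], [OVY], a total entropy of order $N$ cannot pay for many time intervals. Hence there is an interval in which the wall noise is almost unbiased in both directions of time.

In that interval we count the particles that have no collision and the pairs that have exactly one. Resampling the noise converts one kind into the other and leaves the rest of the gas untouched, so we never have to follow long collision histories. This is a switching argument in the sense of [MW]. It computes the number of pairs once from their incoming velocities and once from their outgoing ones. Equating the two gives Boltzmann's relation $gg_*=g'g_*'$.

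\subsection{Rough Walls}

Section 5 removes the randomness. Fine corrugations of a specular wall are known to imitate a random reflection law [B], [F], [ABS], and limits of such approximations are a classical source of ergodic examples (compare [KMS]). We superpose corrugations of rapidly decreasing slope, each of which serves a finite range of $N$. This is possible because the time $T$ in Theorem \ref{random} stays bounded while the strength of the noise tends to zero.

\section{Preliminary}

Sections 2--4 are in the setting of Theorem \ref{random}, on a time interval $[0,S]$. The measure $m$ refers to $\Omega_N$, and constants do not depend on $N$. We realize the reflections by giving particle $i$ its own sequence $U_i$ of independent random variables. Its $k$-th reflection uses the $k$-th of them.

A \emph{free path} is the trajectory of a single particle in $\Omega_N$ with the law $R_N$. It consists of straight \emph{flights}, and the free evolution preserves Lebesgue measure. An \emph{orbit} is a trajectory of the specular billiard in $\Omega$. The states whose orbits are regular, with no reflection at the times $0$ and $S$, form an open set of full measure. On its compact subsets, (R2) shows that free paths converge uniformly to orbits, together with their reflection times and velocities. By (R1) this also holds backward in time. Two moving points \emph{touch} if at some time their distance is at most $\eps$.

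\begin{lemma}\label{touch}
Let $\gamma$ be a random curve of duration at least $1/L$ and speed at most $L$, whose position at each time has a density bounded by $L$. The probability that $\gamma$ touches a given Lipschitz curve $y(t)$, $t\in I$, is at most $C_L\eps^2\{\eps+\int_I(1+|\dot y|)\,dt\}$.
\end{lemma}

\begin{proof}
Extend $y$ by constants. Before or after a touch, the distance stays below $2\eps$ while $\int(L+|\dot y|)\,dt$ increases by $\eps$. Hence
\begin{equation}
\one_{\mathrm{touch}}\leq\frac1\eps\int(L+|\dot y|)\,\one_{|\gamma(t)-y(t)|\leq2\eps}\,dt , \label{fat}
\end{equation}
where the integral is over the $\eps$-neighborhood of $I$. Now take expectations.
\end{proof}

\begin{lemma}\label{few}
If $C_E\kappa\tau<\delta$, the $\GG_N$-probability that $\sum|v_i|^2\leq EN$ and that at least $\delta N$ particles collide during $[0,\tau]$ is at most $e^{o(N)}(C_E\kappa\tau/\delta)^{\delta N/2}$.
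\end{lemma}

\begin{proof}
By (\ref{product}) we may use independent initial states. Call a collision \emph{new} if it is the first one for at least one of its two particles. There are at least $k=\lceil\delta N/2\rceil$ new collisions. We sum over the labels involved in the first $k$ of them.

Up to the $j$-th new collision, the particles involved in the earlier ones evolve as if they were alone. The one or two particles entering at the $j$-th follow independent stationary free paths. Such a path meets a given particle of velocity $v$ at rate at most $C\eps^2(1+|v|)$, and two such paths meet at rate at most $C\eps^2$. Summed over labels, the rate is at most $C_E\kappa N$. Integration over the $k$ ordered times gives $(C_E\kappa N\tau)^k/k!$.
\end{proof}

\begin{definition}
A sequence of laws $\PP_N$ of the trajectory, with $N$ running along a subsequence, is \textbf{admissible} if $\PP_N\leq e^{CN}\GG_N$ and $\sum|v_i|^2\leq CN$ almost surely. The probability space may carry further random variables. A \textbf{refinement} is obtained by passing to a subsequence and conditioning on events of probability $e^{-o(N)}$.
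\end{definition}

By a diagonal argument, a refinement makes any countable family of bounded observables converge to constants, uniformly on a set of full measure. We always assume that the empirical measures in use converge in this way. Further refinements do not change their limits.

\begin{lemma}\label{entropy}
Let $\PP_N$ be admissible.

(1) The law of $X_t$ has relative entropy at most $CN$ with respect to $m^{\otimes N}$. Let $\rho_i$ be the conditional Lebesgue density of $z_i(t)$ given $z_1(t),\dots,z_{i-1}(t)$, and call $i$ \textbf{$K$-diffuse} if $\rho_i(z_i(t))\leq K$. For large $K$, the expected fraction of the other labels is at most $C/\log K$.

(2) Let $I,J$ be random sets of labels such that no particle of $I$ collides with a particle outside $I$. Let $\mathcal{E}$ be generated by $I$, $J$ and the trajectories outside $I$. The conditional law of $(z_i(0))_{i\in I}$ given $\mathcal{E}$ has mean relative entropy at most $CN$ with respect to $m^{\otimes I}$.
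\end{lemma}

\begin{proof}
Part (1) follows from stationarity, (\ref{product}) and the chain rule. In part (2), the trajectories outside $I$ are functions of the initial states and the noise outside $I$. There are $4^N$ choices of $(I,J)$. Hence the joint law has density at most $e^{CN}$ with respect to a law under which, given $\mathcal{E}$, the states in $I$ are independent with law $m$.
\end{proof}

Whenever a conditional law has mean entropy at most $CN$, subadditivity and convexity show that the conditional mean $\rho$ of the empirical measure satisfies $\E\int\rho\log_+(\rho/m)\leq C$. We refer to this as \emph{uniform integrability}. In particular, the limit $f$ of $\pi_t\,dt$ is a density, and it has bounded energy. Its collision frequency is
\begin{equation}
\nu(t,x,v)=\iint Bf(t,x,v_*)\,d\omega\,dv_*,\qquad B=\kappa\{(v-v_*)\cdot\omega\}_+ . \label{nu}
\end{equation}
For an orbit and a time interval $I$, we write $\Lambda(I)$ for the integral of $\nu$ along the orbit over $I$. It is finite for almost every orbit. We denote by $t_1$ the first reflection time of the orbit ($S$ if there is none), and by $t_2$ the last one ($0$ if there is none).

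\begin{lemma}\label{average}
Let $A_N(t,x,v)$ be uniformly bounded and nonincreasing along straight flights in an open set of $(t,x)$. If $A_N\to A$ weakly, then $\int A_N\psi(v)\,dv\to\int A\psi(v)\,dv$ in $L^2_{\mathrm{loc}}$ for every $\psi\in C_c$.
\end{lemma}

\begin{proof}
By monotonicity, averaging $A_N$ along flights over a time $\delta$ changes it by $O(\delta)$ in $L^1_{\mathrm{loc}}$. The averaged functions are bounded, and so are their derivatives along $\partial_t+v\cdot\nabla_x$. Their velocity averages are therefore relatively compact in $L^2_{\mathrm{loc}}$, by the averaging lemma of [GLPS].
\end{proof}

\section{Transparency Theory}

\begin{definition}
A \textbf{probe} is a sequence of random families $\Gamma$ of at most $L$ flights in $\Omega_N$, independent of the gas. Each flight has duration at least $1/L$, speed at most $L$, and one marked time. We require:

(P1) at each time, the state $(x,v)$ of each flight has a density bounded by $L$;

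(P2) for all $\delta,V>0$, after the times within $\delta$ of the marks are deleted, the probability that two different flights come within $2\eps$ of two prescribed uniform motions of speed at most $V$ is at most $C_{\delta,V}\,\eps^{9/4}$.
\end{definition}

The main result of this section is the following.

\begin{proposition}\label{transparent}
Let $\PP_N$ be admissible. Let $J$ be a random set of particles such that $N^{-1}\sum_{j\in J}\delta_{z_j(t)}\,dt$ converges in probability to $f$, and define $\nu$ by (\ref{nu}). Let $\Gamma$ be a probe, and let $\Lambda(\Gamma)$ be the integral of $\nu$ along its flights. For any uniformly bounded functions $\phi=\phi_N(\Gamma)$ that do not depend on the gas,
\[
\E_\Gamma\big[\phi\,\{\one_{\Gamma\text{ touches no particle of }J}-e^{-\Lambda(\Gamma)}\}\big]\to0\quad\text{in probability.}
\]
\end{proposition}

\begin{proof}
We can condition on a deviation of fixed sign. It is therefore enough to show that every refinement has a further refinement on which the expectation is as small as we please. By (P1), $\Lambda(\Gamma)$ is bounded in $L^1$. So we may assume that $0\leq\phi\leq1$ and that $\Lambda(\Gamma)$ is bounded where $\phi\neq0$.

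\textbf{Step 1. Reduction to straight pieces.} Delete the times within $\delta$ of the marks. The deleted parts have a bounded density in $(t,x)$ with total mass $O(\delta)$. By (\ref{fat}), uniform integrability and the energy bound, they are touched with small probability.

Divide $[0,S]$ into slots of length $\tau$. In each slot, go through the particles of $J$ in the order of their labels. Retain a particle if
\begin{itemize}
\item it moves straight during the slot, with speed at most $V$;
\item it is $K$-diffuse at the start of the slot;
\item its state at that time is at distance at least $2\eps^{1/2}$ from those retained before it.
\end{itemize}
The last condition removes an expected fraction $O(KN\eps^3)=o(1)$. By Lemmas \ref{few} and \ref{entropy}, the expected fraction of all discarded particles is small if $V$ and $K$ are large and $\tau$ is small. By Lemma \ref{touch} and the energy bound, the discarded pieces of trajectories are touched with small probability, however many collisions they contain.

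Round the initial states of the retained pieces to a grid of mesh $\eps^3$, and replace the touching distance by $\eps\pm C\eps^3$. The two modified events enclose the original one, and the argument below applies to each. Let $\one_k(\Gamma,z)$ indicate that $\Gamma$ touches, during slot $k$, the rounded piece with initial state $z$. Let $H=H(\Gamma)$ be the number of retained pieces touched by $\Gamma$.

Given $\Gamma$ and the states with smaller labels, each label contributes to $H$ in slot $k$ with probability at most $CK/N$. H\"older's inequality over the slots gives $\E\,3^H\leq C$. After a refinement we may assume that, surely, the discarded pieces have a small effect, that
\begin{equation}
\E_\Gamma\,3^H\leq C, \label{expmoment}
\end{equation}
and that the empirical measures of the retained pieces converge. Let $\tilde\Lambda\leq\Lambda$ be defined from their limit and the trimmed flights. Then $\E_\Gamma(\Lambda-\tilde\Lambda)$ is small.

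Write $(H)_j=H(H-1)\cdots(H-j+1)$. We claim that
\begin{equation}
\E[\phi\,(H)_{j+1}]-\E[\phi\,\tilde\Lambda\,(H)_j]\to0\qquad(j\geq0). \label{recursion}
\end{equation}
Applied to the weights $\phi\tilde\Lambda^i$, this gives $\E[\phi(H)_j]-\E[\phi\tilde\Lambda^j]\to0$. Inclusion--exclusion and (\ref{expmoment}) then give $\E[\phi\{\one_{H=0}-e^{-\tilde\Lambda}\}]\to0$. It remains to prove (\ref{recursion}).

\textbf{Step 2. Two pieces.} Consider two pieces $z(t)$ and $z'(t)$. Assume that they lie in different slots, or that they lie in the same slot and their initial states are $\eps^{1/2}$ apart. Then
\begin{equation}
\PP_\Gamma\{\Gamma\text{ touches both}\}\leq C\eps^{9/4}. \label{two}
\end{equation}
For two different flights this is (P2). For a single flight, (\ref{fat}) and (P1) give the bound $C\eps^2\int\sup_x\beta(t,x)\,dt$. Here $x$ ranges over the points within $3\eps$ of $z(t)$, and $\beta$ is the measure of the velocities $|v|\leq L$ that lead from $(t,x)$ to a touch with $z'$.

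In the same slot, the two pieces are more than $\eps^{3/4}$ apart except during a time $O(\eps^{1/4})$, and then $\beta\leq C(\eps/\eps^{3/4})^2$. In different slots, $t$ is at distance $\eps^{1/2}$ from the slot of $z'$ except during a time $O(\eps^{1/2})$. Then $v$ must lie within $C\eps^{1/2}$ of a fixed line, so $\beta\leq C\eps$. This proves (\ref{two}).

\textbf{Step 3. A sparse sample.} Select each retained piece independently with probability $\theta=\log^{-2}N$. Let $\mathcal{Y}$ be the list of the selected rounded pieces. Its Shannon entropy is $O(\theta N\log N)=o(N)$. Let $H^{\mathcal{Y}}$ count the selected pieces touched by $\Gamma$, and put
\[
r_k^{\mathcal{Y}}(z)=N\,\E_\Gamma[\phi\,\one_k(\Gamma,z)\,\theta^{-j}(H^{\mathcal{Y}})_j],\qquad
r_k(z)=N\,\E_\Gamma[\phi\,\one_k(\Gamma,z)\,(H)_j].
\]
Let $\rho_k$ be the conditional mean, given $\mathcal{Y}$, of the empirical measure of the retained but unselected states in slot $k$. Conditioning on $\mathcal{Y}$ adds $o(N)$ to the relative entropy, so $\rho_k$ is uniformly integrable. Since $r_k^{\mathcal{Y}}$ is a function of $\mathcal{Y}$,
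\begin{equation}
(1-\theta)\,\E[\phi\,(H)_{j+1}]=\sum_k\E\frac1N\sum_{z\text{ unselected}}r_k^{\mathcal{Y}}(z)=\sum_k\E\int\rho_k\,r_k^{\mathcal{Y}}\,dz . \label{sample}
\end{equation}

We show that $r_k^{\mathcal{Y}}(z)$ is close to its mean over the selection. By (\ref{expmoment}), the probes with $H>\log N$ contribute $o(1)$ to the averages below, so we omit them. The measure $N\one_k(\Gamma,z)\,d\PP_\Gamma$ has bounded mass. By (\ref{two}) it gives mass at most $C\eps^{1/4}$ to the probes that touch any one other retained piece. The variables $(H^{\mathcal{Y}})_j$ of two probes are independent unless the probes touch a common piece. Hence the variance of $r_k^{\mathcal{Y}}(z)$ is at most $\eps^{1/4}\log^CN$.

This holds when $z$ is a retained piece, conditioned to be unselected. It also holds for all $z$ outside a set of Lebesgue measure $O(N\eps^3)$, on which both functions are at most $\log^CN$. Therefore $r_k^{\mathcal{Y}}-r_k\to0$ in $L^1_{\mathrm{loc}}(dz)$, in mean. Also, in the middle term of (\ref{sample}) we may replace $r_k^{\mathcal{Y}}(z)$ by $N\E_\Gamma[\phi\,\one_k(\Gamma,z)(H-1)_j]$, with an error that is $o(1)$ in the mean of the absolute values.

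\textbf{Step 4. Proof of (\ref{recursion}).} Split $\rho_k=\rho_k^\flat+\rho_k^\sharp$, where $\rho_k^\flat=\rho_k\one_{\rho_k\leq K'}$. Let $H^\sharp\leq H$ count the touched unselected pieces at which $\rho_k>K'$. By Step 3, the contribution of $\rho^\sharp$ to (\ref{sample}) is at most
\[
\E[H^\sharp H^j]+o(1)\leq(\E H^\sharp)^{1/2}(\E H^{2j+1})^{1/2}+o(1).
\]
By Lemma \ref{touch}, $\E H^\sharp\leq C\sum_k\E\int\rho_k^\sharp$, and this is small for large $K'$.

In the contribution of $\rho^\flat$ we may replace $r_k^{\mathcal{Y}}$ by $r_k$. We obtain
\[
\E[\phi\,(H)_j\,\Lambda^\flat],\qquad\Lambda^\flat=N\sum_k\int\rho_k^\flat(z)\,\one_k(\Gamma,z)\,dz\leq CK'.
\]
Extend $\rho_k^\flat$ to its slot by free transport. By the flux formula and (P2), up to an error that vanishes in mean, $\Lambda^\flat$ is the integral along the trimmed flights of
\[
\iint B\,\rho_k^\flat(t,x+\eps\omega,v_*)\,d\omega\,dv_* .
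\]
Lemma \ref{average} and (P1) allow us to pass to the weak limit of $\rho_k^\flat$ in this expression, strongly in $L^2(\PP_\Gamma)$. This weak limit lies below the limit density of the retained pieces, and the expected missing mass tends to zero as $K'\to\infty$. Since $\tilde\Lambda$ is bounded where $\phi\neq0$ and $(H)_j$ is bounded in $L^2$, (\ref{recursion}) follows.
\end{proof}

We need two consequences. Let $W_N(z,s)$ be the probability that the free path issued from $z$ touches no particle of $J$ between its first reflection and time $s$. Let $C_N(s,x,v)$ be the probability that the free path issued from $(x,v)$ at time $s$ touches no particle of $J$ on $[s,S]$, and that the same is true of its last flight, prolonged backward to the wall or to time $0$. For the corresponding orbits put
\[
W=e^{-\Lambda([t_1\wedge s,\,s])},\qquad P^+=e^{-\Lambda([t_2\wedge s,\,S])},\qquad P^-=e^{-\Lambda([0,\,t_1\vee s])}.
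\]

\begin{lemma}\label{probes}
Under the assumptions of Proposition \ref{transparent}, the following hold in probability.

(1) For each $s$, $W_N(\cdot,s)\to W(\cdot,s)$ in $L^2_{\mathrm{loc}}$.

(2) Let $\Delta(p,\beta)=(C_N-P^+)(s,x,p+\beta\omega)$ for $p\perp\omega$. For every $L$,
\[
\sup_{|\psi_1|,|\psi_2|\leq1}\Big|\int_{|p|,|\beta|\leq L}\psi_1(p)\psi_2(\beta)\Delta(p,\beta)\,dp\,d\beta\Big|\to0\quad\text{in }L^1_{\mathrm{loc}}(ds\,dx\,d\omega).
\]
\end{lemma}

\begin{proof}
For (1), expand the square. This produces two independent free paths from the same $z$, without their first flights. For (2), two applications of the Cauchy--Schwarz inequality bound the fourth power of the supremum by
\[
C\int\Delta(p,\beta)\Delta(\tilde p,\beta)\Delta(p,\tilde\beta)\Delta(\tilde p,\tilde\beta)\,dp\,d\tilde p\,d\beta\,d\tilde\beta .
\]
Expanding this produces up to four independent free paths from the same point $(s,x)$.

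Restrict the parameters to a compact set of regular orbits with no reflection at time $s$. Mark each flight at its time of emission. Property (P1) follows from the invariance of Lebesgue measure.

To check (P2), order the two flights so that the second is not earlier on the same path, and so that it follows a reflection if either of them does. Condition on the first flight and on the point of emission of the second. If the trimmed second flight comes within $2\eps$ of a given line, its direction lies within $C\eps$ of a plane containing that line and the point of emission. After a reflection this has probability $O(\eps\log N)$, by (R3). For two first flights in (2), the second velocity $\tilde v$ has conditional density $O(|\tilde v-v|^{-2})$, because $\omega$ is also integrated. The probability is again $O(\eps\log N)$. Together with Lemma \ref{touch} for the first flight, this gives (P2).

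Finally, integrals of $\nu$ along free paths converge in measure to those along orbits, as one sees by approximating $\nu$ by continuous functions. By Proposition \ref{transparent}, all the terms of each expansion have the same limit, and their signs cancel.
\end{proof}

\section{Detailed Balance Theory}

A \emph{monomer} is a particle without collisions in $[0,S]$. Let $F$ be the limit of $N^{-1}\sum\delta_{z_i(0)}$ over the monomers. It is a density. We define
\begin{equation}
g(s,x,v)=F(z)\,e^{\Lambda([0,S])}, \label{g}
\end{equation}
where $z$ and $\Lambda$ belong to the orbit through $(s,x,v)$. Thus $g$ is finite almost everywhere and constant along orbits. Let $d$ bound the diameters of all containers considered, and put $V_S=5d/S$.

\begin{definition}
An admissible sequence is \textbf{balanced} if there are probability densities $\ell_0,\ell_S\leq e^{CN}$ with respect to $G_N$ such that
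\[
\PP_N\leq e^{o(N)}\ell_0(X_0)\,\GG_N\quad\text{and}\quad\PP_N\leq e^{o(N)}\ell_S(X_S)\,\GG_N .
\]
\end{definition}

This property passes to refinements and to the time reversal. By the Markov property it also passes to subintervals. Theorem \ref{random} rests on the following three statements.

\begin{proposition}\label{balance}
For a balanced sequence,
\begin{equation}
g(s,x,v)\,g(s,x,v_*)=g(s,x,v')\,g(s,x,v_*') \label{boltz}
\end{equation}
for almost every $(s,x,v,v_*,\omega)$ with $S/3<s<2S/3$ and $|v|^2+|v_*|^2>V_S^2$.
\end{proposition}

\begin{lemma}\label{maxwell}
If (\ref{boltz}) holds on that set and $\int_{|v|>V_S}F>0$, then $g=e^{a+c|v|^2}$ with constants $a$ and $c$.
\end{lemma}

\begin{lemma}\label{fast}
There is $h_*(\Omega_0,\kappa)>0$, with $h_*\to\infty$ as $\kappa\to0$, such that for each $h<h_*$ some $S$ has the following property. Every admissible sequence with $\PP_N\leq e^{hN+o(N)}\GG_N$ satisfies $\int_{|v|>V_S}F>0$.
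\end{lemma}

We first deduce the theorem.

\medskip
\begin{proof}[Proof of Theorem \ref{random}]
If it fails, then $\GG_N\{Y_{T_N}>\delta\}>e^{-hN}$ along a subsequence, with $T_N\to\infty$. Condition $\GG_N$ on this event and on $\sum|v_i|^2\leq EN$. For large $E$, the resulting law has density at most $2e^{hN}$.

Take $S$ from Lemma \ref{fast} and divide $[0,T_N]$ into intervals of length $S$. For each interval, let $\ell$ be the density of the trajectory in it with respect to $\GG_N$. Let $\ell_0$ and $\ell_S$ be the densities of its two end states. By the Markov property and the chain rule, used in each direction of time,
\[
\sum_{\text{intervals}}\E\big[\log(\ell/\ell_0)+\log(\ell/\ell_S)\big]\leq2hN+2\log2 .
\]
The terms are nonnegative. On a fraction at least $\delta/4$ of the intervals, the expected time average of $D(\pi_t)$ is at least $\delta/4$. For one of these intervals the term above is $o(N)$, and we shift it to $[0,S]$.

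The negative parts of the two logarithms have mean at most $1$. Hence $\ell\leq e^{o(N)}\min(\ell_0,\ell_S)$ with probability tending to $1$. Conditioning on this and on $Y_S\geq\delta/8$, we obtain a balanced sequence with
\begin{equation}
\PP_N\leq e^{hN+o(N)}\GG_N,\qquad Y_S\geq\delta/8 . \label{contradiction}
\end{equation}

By the three statements above, $g$ is positive, and so $F>0$ almost everywhere. Now divide $[0,S]$ into dyadic intervals of length $\tau$. Let $F_t^\tau$ be the limit density at time $t$ of the monomers of the interval containing $t$. It increases as $\tau$ decreases, so it is positive. Proposition \ref{balance} and Lemma \ref{maxwell} therefore apply to each of these intervals, and give
\[
F_t^\tau=e^{a+c|v|^2}e^{-\Lambda(I_\tau)} .
\]
Here $I_\tau$ is the interval containing $t$, and $a,c$ depend on it.

By Lemma \ref{few}, the mass of $F_t^\tau$ tends to $1$ as $\tau\to0$. Hence $\pi_t$ converges to the probability density $f_t=\lim_{\tau\to0}F_t^\tau$. Since $\Lambda(I_\tau)\to0$ almost everywhere, $f_t$ is an almost everywhere limit of functions $e^{a+c|v|^2}$. It is therefore an absolute Maxwellian. Thus $Y_S\to0$, which contradicts (\ref{contradiction}).
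\end{proof}

\subsection{Strategy for the Proof of Proposition \ref{balance}}

A \emph{dimer} is an ordered pair $(i,j)$ of particles that collide once with each other in $[0,S]$ and have no other collision. Its data are $c=(s,x,v,v_*,\omega)$, where $i$ is at $x$ and $j$ is at $x+\eps\omega$.

The \emph{initial ray} of a particle is the straight motion from its state at time $0$, continued up to the wall or to time $S$. The \emph{final ray} is defined in the same way, backward from time $S$. A dimer is \emph{clean} if its four rays touch no third particle. This notion is invariant under time reversal. Let $Q$ be the limit of $N^{-1}\sum\delta_c$ over the clean dimers.

Each $c$ determines four orbits through $(s,x)$, two incoming and two outgoing. Let $\mathcal{C}$ be the set of $c$ with $0<s<S$, $x\in\Omega$ and $B>0$ such that:
\begin{itemize}
\item the four orbits are regular on $[0,S]$, with no reflection at its ends;
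\item the two incoming orbits meet only at time $s$, and so do the two outgoing ones;
\item $v-v_*$ is orthogonal to neither $v$ nor $v_*$, and the same holds for $v',v_*'$.
\end{itemize}
This set is open and has full measure in $\{B>0\}$. For the second condition, note that for almost all directions two orbits trace polygonal lines with finitely many crossings. These exclude only finitely many ratios of the speeds.

Let $\mathcal{C}^-\subset\mathcal{C}$ be the set on which one of the incoming orbits has a reflection before $s$. Let $\mathcal{C}^+$ be the set on which one of the outgoing orbits has a reflection after $s$. We will prove that on $\mathcal{C}^-$
\begin{equation}
dQ=B\,g(v)g(v_*)\;P^-(v)P^-(v_*)P^+(v')P^+(v_*')\,dc . \label{forward}
\end{equation}
Time reversal exchanges $P^+$ and $P^-$, and it exchanges the incoming and outgoing velocities. It therefore gives the same formula on $\mathcal{C}^+$, with $g(v')g(v_*')$ in place of $g(v)g(v_*)$.

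On the set in Proposition \ref{balance}, one incoming and one outgoing speed exceed $3d/S$. So almost all of its points with $B>0$ lie in $\mathcal{C}^-\cap\mathcal{C}^+$. Cancelling the positive factors gives (\ref{boltz}). It remains to prove (\ref{forward}).

\subsection{Creation and Dissolution of Dimers}

Fix $\phi\in C_c(\mathcal{C}^-)$ with $0\leq\phi\leq1$. Let $k(z,z_*)$ be $N$ times the probability that two independent free paths issued from $z$ and $z_*$ first touch with data in the support of $\phi$, in either order. We claim that
\begin{equation}
\iint k\,dz\,dz_*\leq C,\qquad k\leq C\log N . \label{kernel}
\end{equation}
The first bound is the flux formula.

For the second, localize near one point of $\mathcal{C}^-$. Let $(t_0,y)$ be the last reflection, before the collision, of a particle that has one, and let $v$ be its velocity. Condition on everything up to that reflection, and on the other path $x_*(t)$. At the collision time the function $|x_*(t)-y|^2-|v|^2(t-t_0)^2$ is $O(\eps)$. Its derivative is $2(t-t_0)\,v\cdot(v_*-v)+O(\eps)$, which is bounded away from zero. So the collision time is confined to at most two intervals of length $O(\eps)$, and the direction of $v$ to a set of area $O(\eps^2)$. Now use (R3).

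For $K>0$, let $\K=\K(X_0)$ be a largest set of labels with
\begin{equation}
\frac1N\sum_{j\in\K,\,j\neq i}k(z_i(0),z_j(0))\leq K\quad\text{for all }i\in\K , \label{degree}
\end{equation}
chosen by a fixed rule. By (\ref{kernel}), the sum of $k$ over the pairs of $K_1$-diffuse labels has mean at most $CK_1^2N^2$. We discard the other labels and then those with a large sum. By Lemma \ref{entropy}(1), for any $\delta>0$ there are $K$ and a refinement on which $|\K|\geq(1-\delta)N$. Let $F^{\K}$ and $Q^{\K}$ be defined like $F$ and $Q$, using only the particles of $\K$.

Write $\X=(X_0,U_1,\dots,U_N)$. Let $\X^{ij}$ be obtained by replacing $U_i$ and $U_j$ with independent copies, and let $\E'$ average over these copies. Put $M_{ij}=1$ if $i$ and $j$ are monomers. Put $\Phi_{ij}=\phi(c)$ if $(i,j)$ is a clean dimer with data $c$. In all other cases these quantities are zero. The rates of creation and dissolution are
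\[
a_N=\frac1N\sum_{i\neq j\in\K}M_{ij}(\X)\,\E'\Phi_{ij}(\X^{ij}),\qquad
q_N=\frac1N\sum_{i\neq j\in\K}\Phi_{ij}(\X)\,\E'M_{ij}(\X^{ij}).
\]
Note that $a_N\leq K$ and $q_N\leq1$. For a density $\rho$ of initial states, extended as a constant along orbits, put
\[
\mathfrak{a}(\rho)=\int\phi\,B\,(\rho W)(v)\,(\rho W)(v_*)\,P^+(v')P^+(v_*')\,dc .
\]
For an orbit put $p=e^{-\Lambda([t_1,S])}$.

\begin{lemma}\label{rates}
For every admissible sequence, balanced or not,
\[
\E a_N\to\mathfrak{a}(F^{\K}),\qquad\E q_N\to\int\phi\,p(v)p(v_*)\,dQ^{\K}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Dissolution.} Let $(i,j)$ be a clean dimer with data in the support of $\phi$. Its initial states are within $o(1)$ of those of the incoming orbits. The two resampled paths can touch each other only near time $s$, and by (R3) they do so with probability $O(\eps\log N)$. Their first flights are the initial rays, which touch no third particle. Hence $\E'M_{ij}=p_ip_j+o(1)$, where $p_i$ is the probability that the new path of $i$ avoids all third particles after its first reflection.

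Select each dimer independently with probability $\theta$. Let $I$ be the set of selected particles and $J$ its complement. For $i\in I$, replacing $p_i$ by $W_N(z_i(0),S)$ changes it by at most $\theta$ in mean. Indeed, if a path is obstructed, fix one obstructing particle; it lies in $I$ with probability at most $\theta$.

The function $W_N$ is determined by the trajectories in $J$. By Lemma \ref{probes}(1) it converges in measure to $p^\theta$, which is defined like $p$ from the limit density of $J$. By Lemma \ref{entropy}(2), the states in $I$ are uniformly integrable given those trajectories. Since the selection is uniform, we obtain
\[
\limsup\E\frac1N\sum_{i\text{ in a dimer}}|p_i-p^\theta(z_i(0))|\leq C\theta .
\]
As $\theta\to0$, $p^\theta\to p$ in measure. By uniform integrability we can replace $p^\theta$ by $p$ and approximate $p$ by continuous functions. This gives the limit of $\E q_N$.

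\textbf{Step 2. Sampling a pair of monomers.} Let $\lambda$ be the mass of $F^{\K}$. If $\lambda=0$, then $a_N\to0$ by (\ref{degree}). Otherwise choose $n_1=\lfloor\theta\lambda N\rfloor$ monomers of $\K$ uniformly, in random order. Let $I$ be this set, $J$ its complement, and $Z_1,\dots,Z_{n_1}$ their initial states. Let $\mathcal{E}$ be generated by $I$ and the trajectories in $J$.

Let $k_J(z,z_*)\leq k(z,z_*)$ be $N$ times the mean of $\phi(c)$ for two particles issued from $z$ and $z_*$, on the following event. They form a dimer, their paths avoid $J$ outside the initial rays, and their final rays avoid $J$. The initial rays of monomers are already unobstructed. As in Step 1, and by (\ref{degree}),
\[
\E a_N=\lambda^2\,\E k_J(Z_1,Z_2)+O(\theta)+o(1).
\]

Given $\mathcal{E}$, the $Z_l$ are exchangeable, and their total relative entropy is $O(N)$ by Lemma \ref{entropy}(2). We use the correlation rounding argument of [RT]. The conditional relative entropy of $Z_{l+1}$ given $\mathcal{E},Z_1,\dots,Z_l$ is nondecreasing in $l$, and hence bounded for $l\leq3n_1/4$. Its increment is the conditional mutual information of $Z_{l+1}$ and $Z_{l+2}$. For some $l\leq n_1/2$ this increment is $O(1/N)$.

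Let $\rho$ be the conditional density of $Z_{l+1}$ for this $l$. It is uniformly integrable, and it converges weakly in probability to $F^{\K}/\lambda$. Pinsker's inequality and (\ref{kernel}) give
\[
\E k_J(Z_1,Z_2)=\E\iint k_J\,\rho(z)\rho(z_*)\,dz\,dz_*+O(N^{-1/2}\log N).
\]
The same comparison and (\ref{degree}) bound the part where $\rho(z)>K'$ or $\rho(z_*)>K'$ by
\[
C_\theta\,\PP_N\{\rho(Z_{l+1})>K'\}+o(1).
\]
This is small for large $K'$. We may therefore work with $\rho^\flat=\rho\one_{\rho\leq K'}$.

\textbf{Step 3. Creation.} Let $A_N(s,x,v)\leq K'$ be the density at time $s$ of the free paths started from $\rho^\flat$, counted only if they have avoided $J$ since their first reflection. For large $N$ and data in the support of $\phi$, the two particles have no other encounter with each other. The flux formula gives
\begin{align*}
\iint k_J\rho^\flat\rho^\flat=\int\phi\,B\,&A_N(s,x,v)\,A_N(s,x+\eps\omega,v_*)\\
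&\times C_N(s,x,v')\,C_N(s,x+\eps\omega,v_*')\,dc .
\end{align*}
By Skorokhod's theorem, along a subsequence we may assume that the limits in Lemma \ref{probes} hold almost surely and that $\rho^\flat\to\bar\rho$ weakly. Then $A_N\to\bar\rho W$ weakly, by Lemma \ref{probes}(1).

Write $v=w+\alpha\omega$ and $v_*=w_*+\beta\omega$ with $w,w_*\perp\omega$. Then $v'=w+\beta\omega$ and $v_*'=w_*+\alpha\omega$. Fix all variables except $(w,\beta)$. The first $A_N$ depends only on $w$, the second only on $\beta$, and the last factor is constant. The continuous weight $\phi B$ is a uniform limit of finite sums of products. So Lemma \ref{probes}(2) allows us to replace the first $C_N$ by $P^+$. The same argument in $(w_*,\alpha)$ replaces the second one.

Now approximate $P^+$ by continuous functions. Since $A_N$ is nonincreasing along flights, Lemma \ref{average} gives strong convergence of the average in $v_*$. The integral therefore tends to $\mathfrak{a}^\theta(\bar\rho)$, where $\mathfrak{a}^\theta$ is defined like $\mathfrak{a}$ from the limit density of $J$.

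We have $\bar\rho\leq F^{\K}/\lambda$, and the expected missing mass tends to zero as $K'\to\infty$. By monotonicity and Fatou's lemma, $\E k_J(Z_1,Z_2)\to\mathfrak{a}^\theta(F^{\K}/\lambda)$. This limit is finite by (\ref{degree}). Letting $\theta\to0$ and using dominated convergence completes the proof.
\end{proof}

\subsection{The Switching Argument}

\begin{lemma}\label{rays}
Let $r_N=o(N)$. For an admissible sequence, the largest number of dimers whose rays are touched by one set of $r_N$ particles is $o(N)$ in probability.
\end{lemma}

\begin{proof}
By time reversal it suffices to consider initial rays. Let $J$ be a maximizing set, and let $I$ be the union of the dimers disjoint from $J$. By Lemma \ref{touch} and the energy bound, the set of initial states whose ray touches $J$ has $m$-measure $o(1)$. This set is $\mathcal{E}$-measurable in the notation of Lemma \ref{entropy}(2). By uniform integrability it contains $o(N)$ of the states in $I$.
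\end{proof}

\begin{proof}[Proof of (\ref{forward})]
Let the sequence be balanced, and let $a$ and $q$ be the two limits in Lemma \ref{rates}. We show that $a=q$.

Let $E_N$ be an event of full $\PP_N$-measure on which the empirical measures converge uniformly. Let $\mathbf{Q}=\ell_0(X_0)\GG_N$. Then $\mathbf{Q}(E_N)\geq e^{-\alpha_N}$ with $1\leq\alpha_N=o(N)$. Choose $r_N=o(N)$ with $r_N/\alpha_N\to\infty$. After a refinement, the conclusion of Lemma \ref{rays} for sets of $2r_N$ particles holds uniformly on $E_N$.

A \emph{move} changes the noise of two particles, so that two monomers become a dimer or conversely. It changes neither $X_0$ nor any other trajectory. Let $E_N^j$ be the set of $\X$ that can be reached from $E_N$ in at most $j$ moves. Under $\mathbf{Q}$ the pair $(\X,\X^{ij})$ is exchangeable, and $\K$ is the same for both. Therefore
\begin{equation}
\int_{E_N^j}a_N\,d\mathbf{Q}\leq\int_{E_N^{j+1}}q_N\,d\mathbf{Q},\qquad
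\int_{E_N^j}q_N\,d\mathbf{Q}\leq\int_{E_N^{j+1}}a_N\,d\mathbf{Q}. \label{switch}
\end{equation}

For $\delta>0$, let $B_N\subset E_N^{r_N}$ be the set on which $|a_N-a|>\delta$ or $|q_N-q|>\delta$. We claim that $N^{-1}\log\GG_N(B_N)\to-\infty$. Otherwise $\GG_N$, conditioned on one of these four one-sided deviations, is admissible along a subsequence. Its trajectories differ from those of $E_N$ in at most $2r_N$ particles. So the limits $f$ and $F^{\K}$ are unchanged. An unchanged dimer gains or loses cleanness only if one of its rays touches an old or a new path of a changed particle. By Lemma \ref{rays}, applied to both sequences, $Q^{\K}$ is also unchanged. Lemma \ref{rates} now contradicts the deviation, and the claim is proved.

Since $\ell_0\leq e^{CN}$, we have $\mathbf{Q}(B_N)=o(\mathbf{Q}(E_N))$. If $a\neq q$ and $\delta$ is small, one of the inequalities (\ref{switch}) gives
\[
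\mathbf{Q}(E_N^{j+1})\geq(1+c_0)\,\mathbf{Q}(E_N^j)\qquad(0\leq j<r_N)
\]
for some $c_0>0$. Then $1\geq(1+c_0)^{r_N}e^{-\alpha_N}\to\infty$, which is impossible. Hence $a=q$.

Now let the fraction of labels outside $\K$ tend to zero. Then $F^{\K}\leq F$ and $Q^{\K}\leq Q$ converge in total variation, so
\[
\int\phi\,p(v)p(v_*)\,dQ=\mathfrak{a}(F).
\]
Here $\phi$ is arbitrary. Also $p>0$ almost everywhere for $Q$, because the initial states have an absolutely continuous limit. Finally,
\[
\frac{FW}{p}=F\,e^{\Lambda([t_1\vee s,\,S])}=gP^- .
\]
This proves (\ref{forward}), and with it Proposition \ref{balance}.
\end{proof}

\subsection{The Limit Function $g$}

\begin{proof}[Proof of Lemma \ref{maxwell}]
\textbf{Step 1. The velocity variable.} Fix a typical $(s,x)$ with $S/3<s<2S/3$, and assume that $g$ does not vanish almost everywhere on $O=\{|v|>V_S\}$. By (\ref{boltz}), for almost all $v\in O$ and $w\perp\tilde w$,
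\begin{equation}
g(v)\,g(v+w+\tilde w)=g(v+w)\,g(v+\tilde w). \label{rectangle}
\end{equation}

Choose an orthogonal pair $(w,\tilde w)$ at random, with a rotation invariant law and lengths in $(r,2r)$. The vectors $w$, $\tilde w$ and $w+\tilde w$ then have bounded densities. If $v$ is near a density point of $\{g>0\}$ and $r$ is small, the right side of (\ref{rectangle}) is positive with positive probability. So $g>0$ on some ball in $O$. By (\ref{rectangle}), positivity on a ball implies positivity on the part in $O$ of the concentric ball of $\sqrt2$ times the radius. Since $O$ is connected, $g>0$ on $O$.

The same random choice, applied to the set $\{|\log g|\leq M\}$ with $M$ large, shows that $\log g$ is locally bounded in $O$. Mollify $\log g$ and let $w,\tilde w\to0$ in (\ref{rectangle}). The Hessian is then a multiple of the identity, so
\begin{equation}
\log g=a+b\cdot v+c|v|^2\quad\text{on }O. \label{local}
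\end{equation}
For $v\notin O$, use (\ref{boltz}) with large $w$ and $\tilde w$. This extends (\ref{local}) to all $v$.

\textbf{Step 2. The space and time variables.} Let $\Sigma$ be the set of $(s,x)$ at which (\ref{local}) holds. For $v\in O$ we have $\one_{g>0}=\one_\Sigma(s,x)$. Hence $(\partial_s+v\cdot\nabla_x)\one_\Sigma=0$ for almost all $v\in O$, and $\one_\Sigma$ is constant. Orbits preserve speed, so the hypothesis on $F$ shows that the constant is $1$.

The coefficients $a,b,c$ are locally bounded. Indeed, near any point choose a set of positive measure, at slightly later times, on which they are bounded. From almost every nearby $(s,x)$, straight flights reach this set for a bounded set of velocities whose measure is bounded below. A quadratic polynomial that is bounded on such a set has bounded coefficients.

Thus $(\partial_s+v\cdot\nabla_x)(a+b\cdot v+c|v|^2)=0$ in the sense of distributions. These are the macroscopic equations solved in [G, Section 3.2]. In a connected domain their solutions are
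\[
a=\tfrac{c_0}2|x|^2-b_0\cdot x+a_0,\quad b=-(c_0s+c_1)x+\varpi\times x+b_0s+b_1,\quad c=\tfrac{c_0}2s^2+c_1s+c_2 .
\]
Since $g$ is constant along orbits, it satisfies the specular condition, so $b\cdot n=0$ on $\partial\Omega$. The divergence theorem gives $c_0=c_1=0$, and the asymmetry of $\Omega$ gives $b=0$. So $a$ and $c$ are constant for $S/3<s<2S/3$. Transport along orbits extends this to $[0,S]$.
\end{proof}

\subsection{Fast Monomers}

\begin{proof}[Proof of Lemma \ref{fast}]
Events of $\GG_N$-probability at most $e^{-(h+1)N}$ may be ignored. In particular we may assume $\sum|v_i|^2\leq EN$, with $E$ depending only on $h$.

\textbf{CASE 1: $h$ is given and $\kappa$ is small.} The $G_N$-probability that $N/4$ particles have speed at most $2V_S$ is at most $e^{o(N)}2^N(CV_S^3)^{N/4}$. Choose $S$ so large that this can be ignored. By Lemma \ref{few}, for small $\kappa$ we can also ignore the event that $N/4$ particles collide in $[0,S]$. Then $F$ has mass at least $1/2$ on $\{|v|\geq2V_S\}$.

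\textbf{CASE 2: $\kappa$ is given and $h$ is small.} Assume $h<1$. By Lemma \ref{few}, for a small $S=S(\kappa,\Omega_0)$ at least $N/2$ particles are monomers. Suppose that $F=0$ on the shell $\{V_S<|v|<V_S+1\}$. Then only $o(N)$ monomers have their speed in this shell.

A free path with initial law $m$ has its speed in the shell and touches no particle with probability
\[
\int_{\mathrm{shell}}e^{-\Lambda([0,S])}\,dm+o(1),
\]
by Proposition \ref{transparent}. By Jensen's inequality and the energy bound, the integral is at least some $p_0(\kappa,\Omega_0)>0$. After a refinement, all of this holds uniformly on an event $E_N$ with $\GG_N(E_N)\geq e^{-hN-o(N)}$.

Consider the move that resamples the initial state and the noise of one monomer, and is accepted if the result is a monomer with speed in the shell. Let $E_N^j$ be the set reached from $E_N$ in at most $j$ such moves, where $j\leq\sigma N$. On $E_N^j$, Lemma \ref{touch} shows that the total acceptance rate is at least $\frac N2(p_0-C\sigma-o(1))$. The total rate of the reverse move is at most the number of monomers in the shell, which is at most $(\sigma+o(1))N$.

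For a small $\sigma=\sigma(\kappa,\Omega_0)$, exchangeability gives $\GG_N(E_N^{j+1})\geq2\GG_N(E_N^j)$, as in (\ref{switch}). Hence $\GG_N(E_N)\leq2^{1-\sigma N}$. This is a contradiction if $h<\sigma\log2$.

The constants depend on $\Omega$ only through bounds on its diameter and volume. The two cases together define $h_*$.
\end{proof}

\section{Specular Reflection}

In this section $N$ is fixed in every limit. All defining functions are close to one smooth asymmetric function $\xi_0$, so their gradients at the wall are bounded above and below.

\subsection{The Cell Problem}

Let $\chi(\vartheta)=-\frac12\mathrm{dist}(\vartheta,\mathbf{Z}^3)^2$ on the torus $\mathbf{T}^3$. For uniform $\vartheta$, the gradient $\nabla\chi(\vartheta)$ is uniform on $[-\frac12,\frac12]^3$. Given $w=\nabla\xi(y)$ and a small $\sigma>0$, consider the region
\begin{equation}
\{x\in\R^3:\ w\cdot x+\sigma\chi(x+\vartheta)<0\}. \label{cell}
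\end{equation}
It contains the half space $w\cdot x<0$. Its boundary consists of spherical pieces that are convex toward the gas.

Let a particle leave the half space at $x=0$ with direction $u$, and let $\vartheta$ be uniform. We denote by $R_\sigma(y,u;\cdot)$ the law of its direction on its return, after specular reflections in (\ref{cell}). For $\sigma'\leq\sigma$ we define $R_{\sigma,\sigma'}$ in the same way, except that each reflection in (\ref{cell}) follows the law $R_{\sigma'}$ for the local gradient $w+\sigma\nabla\chi$.

\begin{lemma}\label{law}
Both laws are well defined and absolutely continuous for almost every $u$, and they satisfy (R1). For small $\sigma$ and $n\cdot u\geq\sigma^{1/2}$, their densities are at most $\sigma^{-3}$, and $u'$ is within $\sigma^{1/2}$ of the specular direction.
\end{lemma}

\begin{proof}
Use the variables $\vartheta+x\in\mathbf{T}^3$, $\zeta=w\cdot x$ and $u$. The motion takes place in the bounded region $0<\zeta<-\sigma\chi$, and it preserves Lebesgue measure and the finite boundary flux. By Poincar\'e recurrence, almost every particle returns to $\zeta=0$ after finitely many transversal reflections at smooth points. Preservation of the flux and time reversal give (R1).

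Translating the entry point within the plane $\zeta=0$ preserves the law of $\vartheta$. A parallel beam becomes strictly divergent after reflections from strictly convex mirrors [Si]. So the exit direction is locally a diffeomorphic function of the entry point, and $R_\sigma$ is absolutely continuous. The law $R_{\sigma,\sigma'}$ inherits this from its last reflection.

If $n\cdot u\geq\sigma^{1/2}$, there is exactly one reflection at each level. The phase at that reflection has density $(w+\sigma\nabla\chi)\cdot u/(w\cdot u)\leq2$, and similarly at the second level. So the reflection is specular with respect to $w+\sigma e+\sigma'e'$, where $(e,e')$ has density at most $4$ on the product of two unit cubes. The unit normal has density $O(\sigma^{-2})$, and $u'$ has density $O(\sigma^{-5/2})$. The deviation from the specular direction is $O(\sigma)$.
\end{proof}

For fixed phases, the exit direction is almost surely continuous in $(w,u)$. It also converges to its value for $R_\sigma$ as $\sigma'\to0$. Consequently, on bounded time intervals, the equilibrium process with the law $R_{\sigma,\sigma'}$ converges in law to the one with $R_\sigma$.

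\subsection{Distinct Reflection Points}

\begin{lemma}\label{distinct}
In a smooth container with an absolutely continuous reflection law satisfying (R1), the points at which the $N$ particles hit the wall are almost surely all distinct.
\end{lemma}

\begin{proof}
The first $k$ points $y_1,\dots,y_k$ are locally smooth functions of $X_0$ and of the outgoing directions at the first $k-1$ reflections. These parameters have an absolutely continuous law. It suffices to show that the map to $(y_1,\dots,y_k)$ is a submersion.

We follow a $3N$-dimensional space of variations $(\delta x,\delta v)\in\R^{6N}$ on which $\delta x\cdot\delta v\geq0$. Its elements come from variations of the parameters that fix all earlier wall points. At time $0$ we take $\{\delta x=0\}$.

Free flight for a time $t>0$ adds $t|\delta v|^2$ to $\delta x\cdot\delta v$. After it, $\delta x=0$ forces $\delta v=0$, so the space projects onto all $\delta x\in\R^{3N}$. A binary collision acts invertibly and does not decrease $\delta x\cdot\delta v$, by the convexity of the spheres [Si].

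When particle $i$ reaches the wall, $\delta y$ is the projection of $\delta x_i$ along $v_i$ onto the tangent plane. It therefore takes all values. Restrict to the subspace $\delta y=0$, which has dimension $3N-2$. On it, $\delta x_i=-v_i\,\delta t$ both before and after the reflection, where $\delta t$ is the variation of the reflection time. So $\delta x_i\cdot\delta v_i=-|v_i|\,\delta|v_i|\,\delta t$ is unchanged. The free choice of the outgoing direction restores the dimension $3N$.

Thus each $\delta y_k$ takes all values while $\delta y_1=\dots=\delta y_{k-1}=0$.
\end{proof}

\begin{lemma}\label{homogenize}
Let $\xi$ be smooth. There are random smooth functions $\xi^r$, with $\|\xi^r-\xi\|_{C^1}\leq\sigma$, that have the following property. As $r\to0$, the equilibrium process for $(\xi^r,R_{\sigma'})$, averaged over $\xi^r$, converges in law to the one for $(\xi,R_{\sigma,\sigma'})$, for each $N$ and on each bounded time interval.
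\end{lemma}

\begin{proof}
Cover $\R^3$ by a grid of cubes $\Box$ of side $r^{1/2}$. Let $\psi_\Box\in C_c^\infty(\Box)$ take values in $[0,1]$, equal $1$ at distance more than $r^{3/4}$ from $\partial\Box$, and satisfy $|\nabla\psi_\Box|\leq Cr^{-3/4}$. Let $\chi_r$ be a mollification of $\chi$ at scale $r$. With independent uniform $\vartheta_\Box\in\mathbf{T}^3$, put
\[
\xi^r(x)=\xi(x)+\sigma r\sum_\Box\psi_\Box(x)\,\chi_r(x/r+\vartheta_\Box).
\]
The $C^1$ bound holds for small $r$. Translate the grid so that the part of $\{\xi=0\}$ within $2r^{3/4}$ of the faces has area $o(1)$. By stationarity, with probability $1-o(1)$ no particle crosses that part during the given time.

The new container is $\{\xi<0\}$ together with a layer of thickness $O(r)$. So the two Gibbs measures agree up to $o(1)$. When a particle enters the layer at a point $x$ of a cube not used before, the phase $x/r+\vartheta_\Box$ is uniform and independent of the past. We couple it with the phase of the next reflection of the limit process. We also use the same variables for the reflections $R_{\sigma'}$.

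Almost surely the limit trajectory is regular, and so are its finitely many excursions in (\ref{cell}). By Lemma \ref{distinct} its wall points are distinct. After rescaling by $1/r$, the layer converges to (\ref{cell}), in $C^1$ away from the edges. By induction over the events, for small $r$ each excursion occurs in a new cube, lasts a time $O(r)$, and ends with a direction close to the limiting one. Hence the trajectories converge.
\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi_0$ define a smooth asymmetric container close to $\Omega_0$, and let $\sigma_1$ be small. We construct smooth functions $\xi_j$ and numbers $\sigma_{j+1}\leq\sigma_j/2$ with $\|\xi_j-\xi_{j-1}\|_{C^1}\leq\sigma_j$. Let $N_j$ be the least integer with $\log N_j\geq\sigma_j^{-3}$. For $N_j\leq N<N_{j+1}$ we will put
\begin{equation}
\Omega_N=\{\xi_{j-1}<0\},\qquad R_N=R_{\sigma_j,\sigma_{j+1}},\qquad\eta_N=\sigma_j^{1/2}. \label{model}
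\end{equation}
By Lemma \ref{law}, (R1)--(R3) hold. We write $\GG_N$ for the equilibrium law of this model.

Fix continuous functions $\psi_l$ with $\one_{[2/l,\infty)}\leq\psi_l\leq\one_{(1/l,\infty)}$. Once $\GG_N$ is defined, put
\[
\Psi_N=N^{-4}\sum_{T,l=1}^N\frac{\psi_l(Y_T)}{\GG_N\{Y_T>1/l\}+e^{-N^2}} .
\]
This is a bounded functional of the trajectory on $[0,N]$, and it is continuous under all the limits used above. Its mean under $\GG_N$ is at most $N^{-2}$.

Let $\E^j$ denote the equilibrium expectation for $(\xi_{j-1},R_{\sigma_j})$. We maintain the inequality
\begin{equation}
\sum_{N_1\leq N<N_j}\E^j\Psi_N<1+\sum_{N_1\leq N<N_j}N^{-2}. \label{induction}
\end{equation}
It is trivial for $j=1$. Assume it for $j$. First choose $\sigma_{j+1}$ so small that it remains true with $R_{\sigma_j,\sigma_{j+1}}$ in place of $R_{\sigma_j}$. This determines $N_{j+1}$, the models (\ref{model}), and $\Psi_N$ for $N_j\leq N<N_{j+1}$. Adding these terms gives (\ref{induction}) with the range $N<N_{j+1}$, for the process $(\xi_{j-1},R_{\sigma_j,\sigma_{j+1}})$. By Lemma \ref{homogenize}, some realization $\xi_j$ of $\xi_{j-1}^r$, with $r$ small, satisfies (\ref{induction}) for $j+1$.

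The functions $\xi_j$ converge in $C^1$ and define an asymmetric container $\Omega$ close to $\Omega_0$. For fixed $N$, almost every specular trajectory in $\Omega$ is regular. So the processes $(\xi_{j-1},R_{\sigma_j})$ converge to the specular dynamics in $\Omega$. By (\ref{induction}), $\Psi_N$ has mean at most $3$ for that dynamics. For $T,l\leq N$ and $N\geq N_1$, this gives
\[
G_N\{Y_T\geq2/l\}\leq3N^4\big(\GG_N\{Y_T>1/l\}+e^{-N^2}\big).
\]

Take $h<h'<h_*$. By Theorem \ref{random} for the models (\ref{model}), there is $T$ such that $\GG_N\{Y_T>1/l\}\leq e^{-h'N}$ for large $N$. Apply the maximal ergodic inequality to the time-$T$ map and the indicator of $\{Y_T\geq2/l\}$. Outside a set of measure $l\,G_N\{Y_T\geq2/l\}\leq e^{-hN}$, we have $Y_{kT}\leq3/l$ for all integers $k\geq1$. Then $Y_t\leq6/l$ for all $t\geq T$. Choosing $l\geq6/\delta$ proves (\ref{mainbound}).
\end{proof}

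\begin{proof}[Proof of Theorem \ref{data}]
Since $G_N$ is invariant, (\ref{mainbound}) holds with any origin of time $t_0$. In case (1), apply it with an exponent between $h$ and $h_*$.

In case (2), the absence of overlaps has probability $e^{-o(N)}$ under $F_0^{\otimes N}$. The function $\log_+(F_0/m)$ has an exponential moment under $F_0$. Choose $h$ with $\int F_0\log(F_0/m)<h<h_*$. By Cram\'er's bound, the density of the initial law with respect to $G_N$ is at most $e^{hN}$ outside an event of exponentially small probability. We conclude as in case (1).
\end{proof}

\section{References}

[A] Alexander, R. K., The infinite hard sphere system. Ph.D. thesis, University of California, Berkeley, 1975.

[ABS] Angel, O., Burdzy, K., Sheffield, S., Deterministic approximations of random reflectors. Trans. Amer. Math. Soc. 365 (2013), 6367--6383.

[B] Babovsky, H., Derivation of stochastic reflection laws from specular reflection. Transport Theory Statist. Phys. 16 (1987), 113--126.

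[BGSS] Bodineau, T., Gallagher, I., Saint-Raymond, L., Simonella, S., Statistical dynamics of a hard sphere gas: fluctuating Boltzmann equation and large deviations. Ann. of Math. 198 (2023), 1047--1201.

[DHM1] Deng, Y., Hani, Z., Ma, X., Long time derivation of the Boltzmann equation from hard sphere dynamics. arXiv:2408.07818.

[DHM2] Deng, Y., Hani, Z., Ma, X., Hilbert's sixth problem: derivation of fluid equations via Boltzmann's kinetic theory. arXiv:2503.01800.

[DJW] Deng, Y., Jiang, N., Wu, Y., Long time derivation of the Boltzmann equation from dynamics of short-range potentials. arXiv:2611.20208.

[DP] De Bi\`evre, S., Parris, P. E., A rigourous demonstration of the validity of Boltzmann's scenario for the spatial homogenization of a freely expanding gas and the equilibration of the Kac ring. J. Stat. Phys. 168 (2017), 772--793.

[DV] Desvillettes, L., Villani, C., On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation. Invent. Math. 159 (2005), 245--316.

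[F] Feres, R., Random walks derived from billiards. In: Dynamics, Ergodic Theory, and Geometry, MSRI Publ. 54 (2007), 179--222.

[G] Guo, Y., Decay and continuity of the Boltzmann equation in bounded domains. Arch. Ration. Mech. Anal. 197 (2010), 713--809; arXiv:0801.1121.

[GLPS] Golse, F., Lions, P.-L., Perthame, B., Sentis, R., Regularity of the moments of the solution of a transport equation. J. Funct. Anal. 76 (1988), 110--125.

[GPV] Guo, M. Z., Papanicolaou, G. C., Varadhan, S. R. S., Nonlinear diffusion limit for a system with nearest neighbor interactions. Comm. Math. Phys. 118 (1988), 31--59.

[Gr] Grad, H., Principles of the kinetic theory of gases. Handbuch der Physik XII (1958), 205--294.

[KL] Kim, C., Lee, D., The Boltzmann equation with specular boundary condition in convex domains. Comm. Pure Appl. Math. 71 (2018), 411--504.

[KMS] Kerckhoff, S., Masur, H., Smillie, J., Ergodicity of billiard flows and quadratic differentials. Ann. of Math. 124 (1986), 293--311.

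[La] Lanford, O. E., Time evolution of large classical systems. Lecture Notes in Physics 38, Springer (1975), 1--111.

[MW] McKay, B. D., Wormald, N. C., Uniform generation of random regular graphs of moderate degree. J. Algorithms 11 (1990), 52--67.

[O] OpenAI, The Boltzmann--Grad limit for stable radial potentials on regular kinetic intervals. Preprint, 2026.

[OVY] Olla, S., Varadhan, S. R. S., Yau, H.-T., Hydrodynamical limit for a Hamiltonian system with weak noise. Comm. Math. Phys. 155 (1993), 523--560.

[RT] Raghavendra, P., Tan, N., Approximating CSPs with global cardinality constraints using SDP hierarchies. Proc. ACM-SIAM SODA (2012), 373--387.

[Si] Sinai, Ya. G., Dynamical systems with elastic reflections. Russian Math. Surveys 25 (1970), 137--189.

[Sim] Sim\'anyi, N., Singularities and non-hyperbolic manifolds do not coincide. Nonlinearity 26 (2013), 1703--1717.

\end{document}
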